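\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Constrained Hyperplane Equipartitions by Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simon determined, in a range of cases, the least dimension in which masses can be equipartitioned by hyperplanes subject to orthogonality, flat containment, and cascade conditions. We give a short proof of his theorem whose only topological inputs are transversality and the homotopy invariance of intersection numbers and degree. The main observation is that when two hyperplanes play the same role, requiring them to be orthogonal gives, modulo two and up to symmetry, as many solutions as requiring one of them to contain a point. This replaces the relative obstruction theory, Gray code enumeration, and signed zero count behind the original proof, as well as the equivariant localization and Schubert calculus by which Musin recently recovered some of the cases. It also places Simon's four tight families in a single statement, which includes fully orthogonal cases that they omit.
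\end{abstract}

\section{Introduction}

\subsection{Historical Summary}

A \emph{mass} on $\R^d$ is a nonzero finite positive Borel measure which vanishes on hyperplanes. We say that $k$ hyperplanes \emph{equipartition} it if they cut it into $2^k$ parts of equal measure. The following problem goes back to Gr\"unbaum \cite{Gr} and Ramos \cite{Ra}.

\begin{question}
What is the least $d=\Delta(m;k)$ for which any $m$ masses on $\R^d$ have a common equipartition by $k$ hyperplanes?
\end{question}

Ramos showed that $\Delta(m;k)\geq\lceil m(2^k-1)/k\rceil$. His conjecture that equality always holds was recently disproved \cite{So,Fr}. In the other direction, Mani-Levitska, Vre\'cica, and \v Zivaljevi\'c \cite{MVZ} proved that
\begin{equation}
\Delta(m;k)\leq U(m;k):=2^{q+k-1}+r\qquad (m=2^q+r,\ 0\leq r<2^q),
\end{equation}
using only the symmetries which reverse the orientations of the hyperplanes. Results which also use permutations have been harder to obtain. Blagojevi\'c, Frick, Haase, and Ziegler determined $\Delta(2^q;2)$, $\Delta(2;3)$, and $\Delta(4;3)$ by relative equivariant obstruction theory and an enumeration of concatenated Gray codes \cite{BFHZ1}, and $\Delta(2^q+1;2)$ by a signed count of equipartitions of the moment curve \cite{BFHZ2}.

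\subsection{Constrained Equipartitions}

Simon \cite{Si} asked how the unused degrees of freedom in such results can be spent. Let $\mathbf m=(m_1,\dots,m_k)$ and $\mathbf a=(a_1,\dots,a_k)$ be vectors of nonnegative integers with $m_1\geq1$, and let $\cO\subseteq\{(i,j)\mid 1\leq i<j\leq k\}$.

\begin{question}\label{q:2}
Suppose that $m_i$ masses and $a_i$ points in $\R^d$ are given for each $i$. What is the least $d=\Delta(\mathbf m,\mathbf a,\cO;k)$ for which there are always hyperplanes $H_1,\dots,H_k$ with the following properties?
\begin{itemize}
\item[(i)] $H_i\perp H_j$ whenever $(i,j)\in\cO$.
\item[(ii)] Each $H_i$ contains the $i$-th set of points, and hence the flat which they span.
\item[(iii)] For each $i$, every mass in the $i$-th set is equipartitioned by $H_i,\dots,H_k$.
\end{itemize}
\end{question}

Condition (iii) is called a \emph{cascade}. As in \cite{Si}, we omit $\mathbf a$ if it is zero and $\cO$ if it is empty, abbreviate $(m,0,\dots,0)$ to $m$, write $\Delta^\perp$ if $\cO$ is the \emph{full} set of pairs, and let $\langle k\rangle^\perp=\{(i,k)\mid i<k\}$. The number of scalar conditions in Question \ref{q:2} is
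\begin{equation}
C=\sum_{i=1}^k\big[m_i(2^{k-i+1}-1)+a_i\big]+|\cO|.
\end{equation}

\subsection{Summary of Results}

Our aim is a simple proof of the following theorem.

\begin{theorem}[{Simon \cite[Theorem 1.1]{Si}}]\label{thm:main}
For all $q\geq0$:
\begin{itemize}
\item $\Delta^\perp(2^{q+1};2)=3\cdot2^q+1$;
\item $\Delta^\perp(2^{q+1}-1;2)=\Delta((2^{q+1}-1,1);2)=3\cdot2^q-1$;
\item $\Delta((2^{q+2}-2,2);2)=\Delta^\perp((2^{q+2}-2,1);2)=\Delta^\perp(2^{q+2}-2;2)=3\cdot2^{q+1}-2$;
\item $\Delta((1,1,2);3)=\Delta((1,1,0),\langle3\rangle^\perp;3)=\Delta^\perp(1;3)=4$;
\item $\Delta^\perp((2,1,2);3)=\Delta((2,2,2),\langle3\rangle^\perp;3)=8$;
\item $6\leq\Delta^\perp(1;4)\leq8$ and $\Delta((1,1,2,1),\langle4\rangle^\perp;4)=8$;
\item $8\leq\Delta^\perp(3;3)\leq9$ and $\Delta((3,1,1),\langle3\rangle^\perp;3)=9$.
\end{itemize}
\end{theorem}

We also prove the general families from which Simon drew many of these values. Call $\cO$ \emph{admissible} if each set $N_i=\{j\mid(i,j)\in\cO\}$ is a possibly empty final segment of $\{1,\dots,k\}$, any two of whose elements form a pair in $\cO$.

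\begin{theorem}\label{thm:general}
Let $k\geq2$, let $n=2^q$ and $0\leq r<n$, and put $d=2^{k-1}n+r$. Given an admissible $\cO$ and integers $0\leq a_1\leq\dots\leq a_k$, set $b_i=a_i+|\{j\mid(j,i)\in\cO\}|$ and
\begin{equation}\label{eq:m}
m_1=n+r-b_1,\qquad m_i=2^{i-2}n-r+2b_{i-1}-b_i\quad(2\leq i\leq k).
\end{equation}
Suppose that $m_1\geq1$, that all $m_i\geq0$, and that $b_1,\dots,b_{k-1}\leq r$, except that $b_{k-1}=r+1$ is allowed if $(k-1,k)\in\cO$. Then $\Delta(\mathbf m,\mathbf a,\cO;k)=d$ and $C=kd$.
\end{theorem}

Simon's parameter is $t=n-r$. His Theorems 6.2 and 6.4 and Propositions 6.5 and 6.6 are the cases in which $\cO$ is empty, full, full except for $(1,2)$, and contained in $\langle k\rangle^\perp$, respectively (in the last, his $m_1$ should read $2^{q+1}-t$). The restriction $t\geq2$ in his Theorem 6.4 is no longer needed.

The hard part of Theorem \ref{thm:main} consists of the upper bounds for $\Delta^\perp(2^{q+1};2)$, $\Delta^\perp(2^{q+1}-1;2)$, $\Delta^\perp(1;3)$, and $\Delta^\perp(3;3)$. Following an observation of Frick, Simon deduced these from the topological theorems of \cite{BFHZ1,BFHZ2}. The closest later work is that of Musin \cite{Mu}, whose bound $\Delta^\perp(m;k)\leq U(m;k)$ gives the last three, though not the first family or the cascades. Musin also turns permutation symmetry into a polynomial criterion. He does so by computing the Gysin map of $B(\Z_2\wr\mathfrak S_k)\to BO(k)$ through equivariant localization and then using the Schubert basis of a Grassmannian. Here all four bounds come from Lemma \ref{lem:exchange}, which uses one transposition and counts points on a curve.

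Section 2 gives the lower bounds, and Section 3 recalls, with proofs, the test functions and parity criterion of Ramos. The new argument is in Section 4. Section 5 is Simon's Dickson polynomial calculation, reorganized as one induction for all admissible $\cO$, and Section 6 reads off Theorem \ref{thm:main}. No earlier equipartition result is assumed.

\section{Geometric Lower Bounds}

We follow the generic point argument of \cite[Theorem 2.1]{Si}.

\begin{proposition}\label{prop:lower}
If $\cO$ is admissible, then $k\Delta(\mathbf m,\mathbf a,\cO;k)\geq C$.
\end{proposition}

\begin{proof}
Suppose that Question \ref{q:2} is always solvable in $\R^d$, and let $Y$ be the space of $k$-tuples of oriented hyperplanes satisfying (i). If the unit normals are chosen in the order $k,\dots,1$, then the $i$-th must be perpendicular to $|N_i|$ orthonormal vectors already chosen. Hence $Y$ is a manifold of dimension $kd-|\cO|$.

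Take any $M=C-|\cO|$ points of $\R^d$. Divide them so that each index $i$ receives $a_i$ prescribed points and $m_i$ groups of $2^{k-i+1}-1$ points. Turn each group into a mass by spreading unit weight uniformly over the $\delta$-ball about each of its points. In a solution every ball meets a hyperplane, since the regions of its mass have weight less than one. Each hyperplane bisects a mass and so meets a fixed bounded set. Letting $\delta\to0$ along a subsequence, we obtain a member of $Y$ whose union contains all $M$ points.

For each of the finitely many ways of assigning the points to the hyperplanes, the incident configurations of points and hyperplanes form a manifold of dimension $\dim Y+M(d-1)$. The projections of these manifolds cover $(\R^d)^M$, so $M\leq\dim Y$ by Sard's theorem.
\end{proof}

\section{Equivariant Constructions}

\subsection{Configuration Spaces and Test Maps}

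Regard $x=(\nu,c)\in S^d\subset\R^d\times\R$ as the affine function $x(v)=\langle\nu,v\rangle-c$, whose zero set is a hyperplane unless $\nu=0$. A continuous real function on $(S^d)^k$ has \emph{type} $I\subseteq\{1,\dots,k\}$ if it is odd in $x_i$ for $i\in I$ and even in the other variables. A \emph{system} is a list $f$ of functions with specified nonempty types $I_1,I_2,\dots$. It is thus an equivariant map for the group $\Z_2^k$ of sign changes. Its polynomial is
\[
P_f=\prod_j u_{I_j}\in\Z_2[u_1,\dots,u_k],\qquad\text{where } u_I=\sum_{i\in I}u_i .
\]
We write $[P]_d$ for the coefficient in $P$ of the monomial in which every variable has exponent $d$.

Conditions (i) and (ii) ask for the vanishing of the functions $\omega_{ij}=\langle\nu_i,\nu_j\rangle$ of type $\{i,j\}$ and of the functions $x_i(p)$ of type $\{i\}$, where $p$ is a prescribed point. For (iii), following \cite{Ra}, put
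\[
f_{\mu,I}(x_1,\dots,x_k)=\int\prod_{j\in I}\operatorname{sgn}x_j(v)\,d\mu(v).
\]
This is continuous by dominated convergence, and it has type $I$. The indicator of a region cut out by $H_i,\dots,H_k$ is almost everywhere $\prod_{j\geq i}\frac12(1\pm\operatorname{sgn}x_j)$. Expanding the product shows that these hyperplanes equipartition $\mu$ if $f_{\mu,I}=0$ for all nonempty $I\subseteq\{i,\dots,k\}$. Moreover, $f_{\mu,\{j\}}=0$ rules out $\nu_j=0$. Since $m_1\geq1$, Question \ref{q:2} is therefore solved by any zero of a \emph{test system} of $C$ functions, with polynomial
\begin{equation}\label{eq:P}
P=\prod_{i=1}^kD_i^{m_i}u_i^{a_i}\prod_{(i,j)\in\cO}(u_i+u_j),\qquad D_i=\prod_{\emptyset\neq I\subseteq\{i,\dots,k\}}u_I.
\end{equation}
We shall also use Ramos's ``shield'' property:
\begin{equation}\label{eq:shield}
f_{\mu,\{1,2\}}=\pm\mu(\R^d)\neq0\quad\text{wherever } x_1=\pm x_2.
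\end{equation}

\subsection{Counting Zeros}

Let a finite group $G$ act smoothly on a closed manifold $X$ and linearly on a real vector space $V$. Call an equivariant map $X\to V$ \emph{regular} if it is smooth, has $0$ as a regular value, and $G$ acts freely on its zeros. We need two standard facts (see \cite[Chapter 2]{GP} for the background).

\begin{lemma}\label{lem:parity}
(a) A continuous equivariant map on whose zeros $G$ acts freely is a uniform limit of regular maps.

(b) If $G$ acts freely on $X$ and $\dim V=\dim X$, then the number of orbits of zeros has the same parity for all regular maps.
\end{lemma}

\begin{proof}
On the open set $X_0$ where the action is free, equivariant maps are sections of the vector bundle $(X_0\times V)/G\to X_0/G$. For (a), approximate by a smooth map and average over $G$. As $X\setminus X_0$ is compact, the zeros stay in $X_0$ if the approximation is close enough. A small compactly supported perturbation then makes the section transverse to the zero section. In (b), the parity is the mod $2$ intersection number with the zero section, and any two sections are homotopic.
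\end{proof}

The next criterion is essentially due to Ramos \cite{Ra}; compare \cite[Proposition 6.1]{Si}.

\begin{proposition}\label{prop:count}
Let $f$ be a system of $kd$ functions on $(S^d)^k$ with $[P_f]_d=1$. Then $f$ has a zero. If $f$ is regular, its zeros form an odd number of $\Z_2^k$-orbits.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:parity} and compactness, it suffices to find one regular system of the same types $I_1,\dots,I_{kd}$ with an odd number of orbits of zeros. Let $p_i$ be the polynomial in one variable, of degree at most $d$, with coefficient vector $x_i$. Take the functions $\prod_{i\in I_j}p_i(j)$ for $1\leq j\leq kd$.

Each $p_i$ has at most $d$ roots. At a zero, therefore, every $j$ is a root of exactly one $p_i$, this $i$ lies in $I_j$, and every $p_i$ receives exactly $d$ roots, which determine it up to sign. So the orbits correspond to the ways of obtaining $u_1^d\cdots u_k^d$ when $\prod_ju_{I_j}$ is expanded, and their number is odd. Near a zero, each function is a nonvanishing multiple of a single $p_i(j)$. The $d$ evaluations belonging to $p_i$ are independent linear forms vanishing at $x_i$, hence local coordinates on $S^d$. Thus the system is regular.
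\end{proof}

Finally, if $n$ is a power of two, then $(1+u)^e=(1+u^n)(1+u)^{e-n}$ over $\Z_2$ for $e\geq n$. Hence
\begin{equation}\label{eq:binom}
\binom en\ \text{is odd for } n\leq e<2n.
\end{equation}

\section{Orthogonality via Exchange}

Let $\sigma$ interchange $x_1$ and $x_2$, and from now on let $G$ be the group of order $2^{k+1}$ generated by $\sigma$ and the sign changes. A point of $(S^d)^k$ has nontrivial stabilizer exactly when $x_1=\pm x_2$. Call a system $g$ \emph{symmetric} if $g_j\circ\sigma=g_{j'}$ for an involution $j\mapsto j'$ of its indices, where the type $I_{j'}$ is obtained from $I_j$ by interchanging $1$ and $2$. Such a system is $G$-equivariant, with $G$ acting on the target by signed permutations.

The following lemma lets us exchange one factor $u_1+u_2$ for $u_2$ in the polynomial of a symmetric system.

\begin{lemma}\label{lem:exchange}
Let $g$ be a symmetric system of $kd-1$ functions on $(S^d)^k$ which has no zero with $x_1=\pm x_2$, and let $h=h\circ\sigma$ be a function of type $\{1,2\}$. If $[u_2P_g]_d=1$, then $(g,h)$ is a uniform limit of regular $G$-maps with an odd number of $G$-orbits of zeros. In particular, $(g,h)$ has a zero.
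\end{lemma}

\begin{proof}
After approximating, we may assume that $h$ is smooth and, by Lemma \ref{lem:parity}(a), that $g$ is a regular $G$-map. Then $Z=g^{-1}(0)$ is a closed $1$-manifold on which $G$ acts freely, so $x_1$ and $x_2$ are linearly independent on $Z$.

For $w\in\R^{d+1}$ put $\ell_i=\langle w,x_i\rangle$. At each point of $Z$, the linear map $w\mapsto(\ell_1,\ell_2)$ is onto $\R^2$. By parametric transversality we can fix $w$ so that $0$ is a regular value of both $\ell_2|_Z$ and $(\ell_1,\ell_2)|_Z$. That is, the zeros of $\ell_2$ on $Z$ are simple, and none of them is a zero of $\ell_1$.

Proposition \ref{prop:count}, applied to $(g,\ell_2)$, shows that $\ell_2$ has $2^kN$ zeros on $Z$ with $N$ odd. Their images under $\sigma$ are the zeros of $\ell_1$. Hence $\ell_1\ell_2$ has $2^{k+1}N$ zeros on $Z$, all simple, and these form $N$ orbits of $G$.

Now $h$ and $\ell_1\ell_2$ transform in the same way under $G$. For almost every $\delta\in\R$, the zeros of $h+\delta\ell_1\ell_2$ on $Z$ are simple: each zero of $\ell_1\ell_2$ excludes at most one $\delta$, and elsewhere we apply Sard's theorem to $h/(\ell_1\ell_2)$. By Lemma \ref{lem:parity}(b) on $Z$, the number of orbits of these zeros is congruent to $N$ modulo $2$. So the maps $(g,h+\delta\ell_1\ell_2)$ with $\delta\to0$ are the required approximations.
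\end{proof}

\noindent\textbf{Remark 1.} The proof is a geometric form of the projection formula for the transfer from $\Z_2^k$ to $G$. A product such as $\ell_1\ell_2$, expressing that \emph{some} hyperplane satisfies an extra condition, was used by Vre\'cica and \v Zivaljevi\'c \cite{VZ}, who then enumerated solutions on the moment curve. Here the product takes the place of one of the original equations, and no enumeration is needed.

\medskip
The same parity statement gives the first line of Theorem \ref{thm:main}. Restricting to a product of equators and taking a degree modulo $8$ is the approach of \cite{BFHZ2}, after \v Zivaljevi\'c \cite{Zi}. Both papers compute such a degree by a signed count, which Lemma \ref{lem:exchange} makes unnecessary.

\begin{proposition}\label{prop:degree}
If $n\geq2$ is a power of two, then $\Delta^\perp(2n;2)\leq3n+1$.
\end{proposition}

\begin{proof}
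Given masses $\mu_1,\dots,\mu_{2n}$ on $\R^{3n+1}$, let $f\colon(S^{3n+1})^2\to(\R^3)^{2n}$ consist of all the $f_{\mu_j,I}$, and suppose that $(f,\omega_{12})$ has no zero. Let $X=(S^{3n})^2$ be the product of an equator with itself. Since $X$ contracts inside $(S^{3n+1})^2$, the map $(f,\omega_{12})\colon X\to\R^{6n+1}\setminus\{0\}$ is null-homotopic.

Write $f|_X=(g,h)$ with $h=f_{\mu_1,\{1,2\}}$. By \eqref{eq:shield} for $\mu_2$, the symmetric system $g$ has no zero with $x_1=\pm x_2$. Also
\[
[u_2P_g]_{3n}=\big[u_1^{2n}u_2^{2n+1}(u_1+u_2)^{2n-1}\big]_{3n}=\binom{2n-1}{n}=1\quad\text{in }\Z_2.
\]
Lemma \ref{lem:exchange} gives a regular $G$-map $f'$ with an odd number of orbits of zeros, so close to $f|_X$ that
\[
F=(f',\omega_{12})/\|(f',\omega_{12})\|\colon X\to S^{6n}
\]
is defined and null-homotopic.

The pole $(0,1)$ is a regular value of $F$. Its preimages are the zeros of $f'$ with $\omega_{12}>0$, and each orbit of zeros contains four of them, of the form $\pm(x_1,x_2)$ and $\pm(x_2,x_1)$. Negating both variables preserves the orientation of $X$, and so does $\sigma$, because $3n$ is even. Both also preserve the orientation of $S^{6n}$, because they fix the last coordinate and act in the same way on an even number of copies of $\R^3$. The four points therefore have the same local degree. Thus $\deg F$ is a sum of an odd number of terms $\pm4$. It cannot be zero, which is a contradiction.
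\end{proof}

\section{Tight Equipartitions in Dimension $U(m;k)$}

\subsection{Polynomial Preliminaries}

We use two classical properties of the Dickson polynomial $D_1$. There are polynomials $E_j$ such that
\begin{equation}\label{eq:dickson}
D_1=u_1^{2^{k-1}}D_2+\sum_{j\geq2}u_j^{2^{k-1}}E_j,\qquad\text{and}\qquad (D_1/u_1)\big|_{u_1=0}=D_2^2.
\end{equation}
The second is immediate from the definition. For the first, consider the matrix $\big(u_i^{2^{j-1}}\big)_{1\leq i,j\leq k}$. Its rows indexed by $I$ sum to $(u_I,u_I^2,u_I^4,\dots)$, so every $u_I$ divides its determinant. The determinant is nonzero of degree $2^k-1$, and hence equals $D_1$. Now expand along the last column.

\subsection{Cascades, Flats, and Orthogonality}

Assume the hypotheses of Theorem \ref{thm:general}. Let $\varepsilon=1$ if $(1,2)\in\cO$ and $\varepsilon=0$ otherwise, so that $b_1=a_1$ and $b_2=a_2+\varepsilon$. By \eqref{eq:m},
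\begin{equation}
s:=m_2+(a_2-a_1)=(n-r)+a_1-\varepsilon\geq0.
\end{equation}
If $s=0$, then $r=n-1$, $a_1=a_2=m_2=0$, and $(1,2)\in\cO$, so that $\cO$ is full by admissibility. In this case $H_1$ and $H_2$ play the same role. With $P$ as in \eqref{eq:P}, put
\[
P^*=P\quad\text{if } s>0,\qquad\qquad P^*=\frac{u_2}{u_1+u_2}\,P\quad\text{if } s=0.
\]

\begin{proposition}\label{prop:coefficient}
$[P^*]_d=1$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=2$, the polynomial $P^*$ has degree $3m_1+m_2+b_1+b_2=2d$, and it is $u_1^{d-n}(u_1+u_2)^e$ times a power of $u_2$. Here $e=m_1+\varepsilon=2n-s$ if $s>0$, and $e=2n-1$ if $s=0$. Since $a_1\leq r+\varepsilon$, we have $n\leq e<2n$ in both cases. So $[P^*]_d=\binom en=1$ by \eqref{eq:binom}.

Let $k\geq3$. Then $m_1-n=r-a_1\geq0$, and we may write $P^*=D_1^nQ$. We claim that
\begin{equation}\label{eq:divides}
u_1^r(u_2\cdots u_k)^{r+1}\ \text{ divides }\ Q.
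\end{equation}
Since $u_i\cdots u_k$ divides $D_i$, the variable $u_j$ divides $Q$ at least $r-a_1+m_2+\dots+m_j+a_j$ times. This number is $r$ for $j=1$ and at least $r+s$ for $j\geq2$, which proves the claim if $s>0$. If $s=0$, the definition of $P^*$ supplies the extra $u_2$, and $m_3+a_3=n+1$ supplies the extra $u_j$ for $j\geq3$.

As $n$ is a power of two, \eqref{eq:dickson} gives $D_1^n=u_1^{d-r}D_2^n+\sum_{j\geq2}u_j^{d-r}E_j^n$. By \eqref{eq:divides}, the product of $Q$ with the $j$-th term of the sum is divisible by $u_j^{d+1}$. Hence $[P^*]_d=[P']_d$, where $P'=D_2^n\cdot(Q/u_1^r)|_{u_1=0}\in\Z_2[u_2,\dots,u_k]$. Setting $u_1=0$ turns $D_1/u_1$ into $D_2^2$ and $u_1+u_j$ into $u_j$. Thus, whether or not $s=0$,
\[
P'=D_2^{2n+r-b_2}\prod_{i\geq3}D_i^{m_i}\prod_{j\geq2}u_j^{a_j'}\prod_{(i,j)\in\cO,\ i\geq2}(u_i+u_j),
\]
where $a_j'=a_j+1$ for $j\in N_1$ and $a_j'=a_j$ otherwise. Here we used $n+2(r-a_1)+m_2=2n+r-b_2$.

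This is the polynomial \eqref{eq:P} for an instance of Theorem \ref{thm:general} on the hyperplanes $H_2,\dots,H_k$, with $2n$ in place of $n$. Indeed, $r$, $d$, and $b_2,\dots,b_k$ are unchanged, the remaining pairs form an admissible set, and the $a_j'$ are nondecreasing because $N_1$ is a final segment. The new instance has $s>0$, since $r<2n-1$. So $[P']_d=1$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The polynomial $P^*$ is homogeneous of degree $C$, so Proposition \ref{prop:coefficient} forces $C=kd$. Proposition \ref{prop:lower} then gives the lower bound. If $s>0$, the test system on $(S^d)^k$ has a zero by Proposition \ref{prop:count}. If $s=0$, write it as $(g,\omega_{12})$. Then $g$ is symmetric, it has no zero with $x_1=\pm x_2$ by \eqref{eq:shield}, and $u_2P_g=P^*$. So there is a zero by Lemma \ref{lem:exchange}.
\end{proof}

\section{Examples}

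Taking $\mathbf a=\mathbf0$ in Theorem \ref{thm:general} gives the following vectors $\mathbf m$. Each has exact dimension $d$ for the indicated $\cO$.
\[
\begin{array}{ccc|ccc|c}
k&n&r&\cO=\emptyset&\cO=\langle k\rangle^\perp&\cO\text{ full}&d\\ \hline
2&2^q&n-1&(2n-1,1)&&(2n-1,0)&3n-1\\
2&2^{q+1}&n-2&(2n-2,2)&&(2n-2,1)&3n-2\\
3&1&0&(1,1,2)&(1,1,0)&(1,0,2)&4\\
3&2&0&&(2,2,2)&(2,1,4)&8\\
4&1&0&&(1,1,2,1)&&8\\
3&2&1&&(3,1,1)&(3,0,3)&9
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
After discarding masses where necessary, the six rows give every upper bound in the last six lines of the theorem except $\Delta^\perp(1;4)\leq8$. The upper bound in the first line is Proposition \ref{prop:degree} if $q\geq1$. For $q=0$ it reads $\Delta^\perp(2;2)\leq4$, which is part of the third line.

For $\Delta^\perp(1;4)$, the polynomial $P=D_1\prod_{i<j}(u_i+u_j)$ is the product of the determinant of Section 5.1 and the Vandermonde determinant. Their exponent vectors are the permutations of $(8,4,2,1)$ and of $(3,2,1,0)$, respectively. The vector $(8,7,4,2)$ is a sum of two of these in exactly one way, namely $(8,4,2,1)+(0,3,2,1)$. Hence $[u_2u_3^4u_4^6P]_8=1$, and Proposition \ref{prop:count} gives a solution in $\R^8$, even with $\mathbf a=(0,1,4,6)$.

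The quantities which do not appear in the table are $\Delta^\perp(2n;2)$, $\Delta^\perp(2n-2;2)$, $\Delta^\perp(1;3)$, $\Delta^\perp((2,1,2);3)$, $\Delta^\perp(1;4)$, and $\Delta^\perp(3;3)$. For these, $C$ equals $6n+1$, $6n-5$, $10$, $22$, $21$, and $24$. In each case the bound $\lceil C/k\rceil$ of Proposition \ref{prop:lower} is the stated lower bound.
\end{proof}

We end with two by-products, neither of which was used above.

\medskip
\noindent\textbf{Remark 2.} Take $r=n$, $\mathbf a=\mathbf0$, and $\cO=\emptyset$ in \eqref{eq:m}, so that $\mathbf m=(2n,0,n,3n,\dots)$, and put $P^*=u_2P/(u_1+u_2)$. Then $[P^*]_d=1$ still holds. For $k=2$ the coefficient is $\binom{2n-1}{n}$. For $k\geq3$, \eqref{eq:divides} holds because $m_3\geq1$, and the inductive step leads to an instance of Theorem \ref{thm:general} with $\cO=\emptyset$. Lemma \ref{lem:exchange} with $h=f_{\mu_1,\{1,2\}}$ therefore gives $\Delta(2n;k)\leq(2^{k-1}+1)n$. This includes the bounds $\Delta(2;3)\leq5$ and $\Delta(4;3)\leq10$ of \cite{BFHZ1}. For $k\leq4$ the inequality was stated by Ramos \cite{Ra}, whose proof is disputed in \cite{BFHZ2} and defended in \cite{VZ}.

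\medskip
\noindent\textbf{Remark 3.} The restriction trick of \cite{BFHZ2,Si} now yields $\Delta^\perp(m;k)\leq U(m;k)$ for all $m$ and all $k\geq2$. This is due to Simon when $m+1$ is not a power of two, and to Musin \cite{Mu} in general. Write $m=n+r$ and $d=U(m;k)$, and let $P$ be the polynomial given by \eqref{eq:m} and \eqref{eq:P} for $\mathbf a=\mathbf0$, $\cO=\emptyset$, and $r+1$ in place of $r$. It is divisible by $D_1^{m+1}$, so $P/(u_1\cdots u_k)$ is $D_1^m\prod_{i<j}(u_i+u_j)$ times further factors $u_I$. For each further factor, add a zero function of type $I$ to the orthogonal test system on $(S^d)^k$. The enlarged system has a zero, by Propositions \ref{prop:count} and \ref{prop:coefficient} if $r+1<n$, and by Lemma \ref{lem:exchange} with $h=\omega_{12}$ and Remark 2 if $r+1=n$.

\end{document}
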